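\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\anti}{\mathfrak{skew}}
\newcommand{\sym}{\mathfrak{sym}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
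\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inder}{Inder}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Lie-Yamaguti algebras and orthogonal roots]
{Irreducible Lie-Yamaguti algebras and pairs of orthogonal roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17A30, 17B60; Secondary 17B25}
\keywords{Lie-Yamaguti algebra, isotropy irreducible, long root, Tits construction}

\begin{abstract}
Benito, Elduque and Mart\'{\i}n-Herce divided the irreducible Lie-Yamaguti
algebras into three types, and classified those of adjoint and of non-simple
type. When the enveloping Lie algebra is exceptional, their proof depends on
the classifications of maximal $S$-subalgebras, of Lie triple systems and of
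symplectic triple systems.

A proof that needs none of these is given here. A count of roots relative to
two orthogonal long roots shows that the inner derivation algebra has an ideal
of type $A_1$ or $G_2$, embedded in one of three ways. This ideal determines
the Lie-Yamaguti algebra.
\end{abstract}

\maketitle

\section{Introduction}

A reductive homogeneous space $G/H$ is described infinitesimally by a
\emph{reductive decomposition} $\g=\h\oplus\m$: here $\h$ is a subalgebra of
the Lie algebra $\g$, and $[\h,\m]\subseteq\m$. The two components of the
bracket give two operations on $\m$,
\begin{equation}\label{eq:products}
x\cdot y=[x,y]_{\m},\qquad [x,y,z]=\bigl[[x,y]_{\h},z\bigr].
\end{equation}
Up to sign, they are the torsion and the curvature of Nomizu's canonical
connection \cite{Nom}. Their identities were isolated by Yamaguti \cite{Yam},
and the name now in use comes from \cite{KW}.

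\begin{definition}
A \emph{Lie-Yamaguti algebra}, or \emph{LY-algebra}, is a vector space $\m$
with a bilinear product $x\cdot y$ and a trilinear product $[x,y,z]$, both
alternating in $x,y$, such that every map $D(x,y)=[x,y,-]$ is a derivation of
both products and
\[
\sum\bigl([x,y,z]+(x\cdot y)\cdot z\bigr)=0,\qquad \sum D(x\cdot y,z)=0,
\]
where the sums run over the cyclic permutations of $x,y,z$.
\end{definition}

The maps $D(x,y)$ span the \emph{inner derivation algebra} $D(\m,\m)$. Its
bracket and its action on $\m$, together with $[x,y]=D(x,y)+x\cdot y$, make
$\g(\m)=D(\m,\m)\oplus\m$ a Lie algebra \cite{Yam}, the \emph{standard
enveloping Lie algebra}. So every LY-algebra has the form \eqref{eq:products}.

\begin{definition}
An LY-algebra $\m$ is \emph{irreducible} if $D(\m,\m)$ is nonzero and acts
irreducibly on $\m$.
\end{definition}

The word ``nonzero'' only discards the one-dimensional algebra with zero
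products. The geometric analogues of these algebras are the strongly isotropy
irreducible spaces, classified by Manturov \cite{Man}, Wolf \cite{Wolf} and
Kr\"amer \cite{Kra}. For quotients of the classical groups, the resulting lists
were later explained in terms of symmetric spaces \cite{WZ,HZ}.

Benito, Elduque and Mart\'{\i}n-Herce \cite{BEM} split the irreducible
LY-algebras into the adjoint, non-simple and generic types, and they classified
the first two. The hard case is the non-simple type with $\g(\m)$ exceptional.
If the binary product is zero, they use Faulkner's list of Lie triple systems
\cite{Fau} and the classification of the simple symplectic triple systems
\cite{Eld06}. Otherwise they pass to the complex field and, like Wolf, go
through Dynkin's list of maximal $S$-subalgebras \cite[Theorem~14.1]{DynS}.
The surviving cases are then matched with the Tits construction by determining
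the invariant bilinear maps and imposing the Jacobi identity.

Here the classification in \cite{BEM} will be proved in full without any of
these steps. In the hard case,
\[
\g(\m)=\fa\oplus\fb\oplus(U\otimes W),
\]
where $U$ and $W$ are irreducible modules for $\fa$ and $\fb$, of highest
weights $\lambda$ and $\mu$. The point of the proof is that, apart from one
easy case, $\lambda+\mu$ and $\lambda-\mu$ are the restrictions of two
orthogonal long roots. In an exceptional root system many roots make an acute
angle with both, and there is room for them only if $\lambda$ or $\mu$ is
shorter than a root. This leaves three possibilities for a simple ideal of
$D(\m,\m)$, each unique up to conjugacy. The known models can then be
recognized without computing a bracket.

Beyond the standard theory of semisimple Lie algebras and of their automorphism
groups \cite{Bou,Hum}, only the existence of these models is quoted. The
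arguments for the initial splitting and for classical $\g(\m)$ were already
short. They are included, with some abridgements, to make the proof complete.

All vector spaces are finite dimensional over an algebraically closed field $k$
of characteristic $0$. The enveloping algebras of the examples will be read off
from the following observation of \cite{BEM}.

\begin{proposition}\label{pr:envelope}
If $\g=\h\oplus\m$ is a reductive decomposition with $\g$ simple and $\m\ne0$,
then $\h\cong D(\m,\m)$ and $\g\cong\g(\m)$.
\end{proposition}

\begin{proof}
The ideal $\m+[\m,\m]$ must be $\g$, so the elements $[x,y]_\h$ with
$x,y\in\m$ span $\h$. The kernel of the action of $\h$ on $\m$ is an ideal of
$\g$ too, so it is zero. Thus $h+x\mapsto \ad h|_\m+x$ is an isomorphism.
\end{proof}

Section~\ref{se:initial} separates the three types and settles the adjoint one.
Section~\ref{se:examples} describes the algebras that occur in the statements.
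Section~\ref{se:classification} classifies the non-simple type; the new
argument is Proposition~\ref{pr:key}.

\section{The three types. Algebras of adjoint type}\label{se:initial}

\begin{theorem}\label{th:structure}
Let $\m$ be an irreducible LY-algebra. Then $\h=D(\m,\m)$ is semisimple, and it
is a maximal subalgebra of $\g=\g(\m)$. If $\m$ is not the adjoint module of
$\h$, then $\g$ is simple, the module $\m$ is self-dual, and $\m$ is the only
$\h$-invariant complement of $\h$ in $\g$.
\end{theorem}

\begin{proof}
As $\h$ acts faithfully and irreducibly, it is reductive and its center
consists of scalars. A nonzero scalar is not a derivation of a nonzero
trilinear product, so $\h$ is semisimple. It is maximal because $\g/\h$ is
irreducible.

If $\m$ is isomorphic to a simple ideal of $\h$, the other simple ideals act
trivially on $\m$. Then there are none, and $\m$ is the adjoint module. In any
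other case $\m$ is not a constituent of $\h$, so every $\h$-submodule of $\g$
either contains $\m$ or lies in $\h$. This proves that the complement is
unique. An ideal containing $\m$ is $\g$, while an ideal $I\subseteq\h$
satisfies $[I,\m]\subseteq I\cap\m=0$ and is zero. Hence $\g$ is simple.
Finally, the $\h$-modules $\g$ and $\h$ are self-dual, by their Killing forms,
and therefore so is $\m$.
\end{proof}

Following \cite{BEM}, an irreducible LY-algebra is said to be of
\begin{itemize}
\item \emph{adjoint type} if $\m$ is the adjoint module of $D(\m,\m)$,
\item \emph{non-simple type} if $D(\m,\m)$ is not simple,
\item \emph{generic type} if $D(\m,\m)$ and $\g(\m)$ are simple.
\end{itemize}
By Theorem~\ref{th:structure} these types cover all cases, and in the last two
the pair $(\g,\h)$ determines the LY-algebra. They are disjoint, because in the
adjoint type $\h$ is simple and, by the next result, $\g$ is not.

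\begin{theorem}\label{th:adjoint}
The irreducible LY-algebras of adjoint type are, up to isomorphism, those
obtained from a simple Lie algebra $L$ by setting either
\begin{enumerate}
\item[(i)] $x\cdot y=0$ and $[x,y,z]=[[x,y],z]$, or
\item[(ii)] $x\cdot y=[x,y]$ and $[x,y,z]=\beta[[x,y],z]$, with
$0\ne\beta\in k$.
\end{enumerate}
The standard enveloping Lie algebra is $L\oplus L$, except in \textup{(ii)}
with $\beta=-1/4$, where it is $k[t]/(t^2)\otimes L$.
\end{theorem}

\begin{proof}
Every invariant skew-symmetric bilinear map $\psi:L\times L\to L$ is a multiple
of the bracket. This result of \cite{BO} can be seen as follows. Let $(e,h,f)$
be an $\fsl_2$-triple for the highest root. The product $e\otimes f$ of a
highest and a lowest weight vector generates $L\otimes L$, so $\psi$ is
determined by $\psi(e,f)$, which lies in the Cartan subalgebra. The
automorphism $\exp(\ad e)\exp(-\ad f)\exp(\ad e)$ sends $e$ to $-f$ and $f$ to
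$-e$, so it changes the sign of $\psi(e,f)$. It acts on the Cartan subalgebra
as the reflection along $h$. Hence $\psi(e,f)\in kh=k[e,f]$, as claimed.

Identify $\m$ with $L=D(\m,\m)$. Then $x\cdot y=\alpha[x,y]$ and
$[x,y,z]=\beta[[x,y],z]$ with $\beta\ne0$. Rescaling the identification changes
$(\alpha,\beta)$ to $(c\alpha,c^2\beta)$, which leads to (i) or (ii).
Conversely, put $K=k[t]/(t^2-\alpha t-\beta)$. The decomposition
$K\otimes L=(1\otimes L)\oplus(t\otimes L)$ yields these products and is their
standard envelope. The algebra $K$ is isomorphic to $k\times k$ if
$\alpha^2+4\beta\ne0$, and to $k[t]/(t^2)$ otherwise.
\end{proof}

\section{Examples of non-simple type}\label{se:examples}

The examples are those of \cite[\S3]{BEM}. Each is given by a reductive
decomposition, so its products are obtained from \eqref{eq:products}.

\subsection{Classical examples}

Let $\varphi$ be a nondegenerate bilinear form on $V$ with
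$\varphi(x,y)=\epsilon\varphi(y,x)$, $\epsilon=\pm1$. Write $\anti(V)$ and
$\sym(V)$ for the spaces of skew-adjoint and of self-adjoint maps, and
$\sym_0(V)$ for the traceless part of the latter. The Lie algebra $\anti(V)$ is
$\fso(V)$ or $\fsp(V)$, and it is spanned by the maps
$\varphi_{x,y}=\varphi(x,-)y-\epsilon\varphi(y,-)x$.

\begin{example}\label{ex:sum}
For an orthogonal sum $V=V_1\oplus V_2$, identify
$x_1\otimes x_2\in V_1\otimes V_2$ with $\varphi_{x_1,x_2}$. Then
$\anti(V)=\bigl(\anti(V_1)\oplus\anti(V_2)\bigr)\oplus(V_1\otimes V_2)$, and
\begin{equation}\label{eq:sum}
[x_1\otimes x_2,y_1\otimes y_2]
=\varphi(x_2,y_2)\varphi_{x_1,y_1}+\varphi(x_1,y_1)\varphi_{x_2,y_2}.
\end{equation}
The binary product of $\m=V_1\otimes V_2$ is zero, that is, $\m$ is a Lie
triple system.
\end{example}

\begin{example}\label{ex:sl}
For any two vector spaces,
\[
\fsl(V_1\otimes V_2)=\bigl(\fsl(V_1)\oplus\fsl(V_2)\bigr)
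\oplus\bigl(\fsl(V_1)\otimes\fsl(V_2)\bigr).
\]
On $\End(V_i)$ put $t=\tr/\dim V_i$ and $a\star b=\frac12(ab+ba)-t(ab)1$.
Expanding $ab\otimes fg-ba\otimes gf$ gives the products of
$\m=\fsl(V_1)\otimes\fsl(V_2)$:
\begin{equation}\label{eq:tensor}
\begin{split}
(a\otimes f)\cdot(b\otimes g)&=[a,b]\otimes(f\star g)+(a\star b)\otimes[f,g],\\
[a\otimes f,b\otimes g,c\otimes h]
&=t(fg)[[a,b],c]\otimes h+t(ab)c\otimes[[f,g],h].
\end{split}
\end{equation}
\end{example}

\begin{example}\label{ex:skew}
If $V_1$ and $V_2$ carry forms as above and $V_1\otimes V_2$ carries their
product, then $\anti(V_1)\oplus\anti(V_2)$ has the invariant complement
\begin{equation}\label{eq:twosummands}
\bigl(\anti(V_1)\otimes\sym_0(V_2)\bigr)\oplus
\bigl(\sym_0(V_1)\otimes\anti(V_2)\bigr)
\end{equation}
in $\anti(V_1\otimes V_2)$. When $V_1$ is a symplectic plane the second summand
vanishes. Then $\m=\fsp(V_1)\otimes\sym_0(V_2)$, with the products
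\eqref{eq:tensor}, in which now $a\star b=0$.
\end{example}

\subsection{The Tits construction}

Let $X=k1\oplus X_0$ and $Y=k1\oplus Y_0$ be unital algebras. In both, write
the product of two elements of the second summand as $xx'=t(xx')1+x*x'$, with
$x*x'$ in that summand. Given suitable derivations $D_{x,x'}$ of $X$ and
$d_{y,y'}$ of $Y$, the construction of Tits \cite{Tits}, as generalized in
\cite{BZ}, is
\[
\cT(X,Y)=\bigl(D_{X_0,X_0}\oplus d_{Y_0,Y_0}\bigr)\oplus(X_0\otimes Y_0).
\]
The two Lie algebras of derivations commute, each acts on its own tensor
factor, and
\begin{equation}\label{eq:Tits}
[x\otimes y,x'\otimes y']
=t(yy')D_{x,x'}+t(xx')d_{y,y'}+(x*x')\otimes(y*y').
\end{equation}

\begin{example}\label{ex:Tits}
Let $\cC$ run through the unital composition algebras $k$, $\cK=k\times k$,
$\cQ=\Mat_2(k)$ and the octonions $\cO$, and let $H_n(\cC)$ denote the
hermitian $n\times n$ matrices under the symmetrized product. Take $X=\cQ$ or
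$\cO$ and $Y=H_3(\cC)$, with $X_0$ and $Y_0$ the elements of trace zero, and
\[
D_{a,b}(c)=\tfrac14\bigl([[a,b],c]+3(ac)b-3a(cb)\bigr),\qquad
d_{y,y'}=[R_y,R_{y'}],
\]
where $R_y$ is multiplication by $y$. These maps span $\Der X$ and $\Der Y$.
The algebras $\Der\cQ$ and $\Der\cO$ have types $A_1$ and $G_2$, and they act
irreducibly on $\cQ_0$ and $\cO_0$, of dimensions $3$ and $7$. The algebra
$\Der H_3(\cC)$ has type $A_1$, $A_2$, $C_3$ or $F_4$, respectively, and acts
irreducibly on $H_3(\cC)_0$. By Tits' theorem, $\cT(\cO,H_3(\cC))$ is a simple
Lie algebra of type $F_4$, $E_6$, $E_7$ or $E_8$, respectively, and
$\cT(\cQ,H_3(\cO))$ is simple of type $E_7$. See \cite{Tits} and
\cite[Chapters III and IV]{Sch}.
\end{example}

Two of the classical examples also have this form. For the Jordan algebras, or
superalgebras, $\cJ(V_i)=k1\oplus V_i$ of two symmetric, or two skew-symmetric,
forms, one has $t(xx')=\varphi(x,x')$ and $x*x'=0$, and the derivations are the
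$\varphi_{x,x'}$. Then \eqref{eq:Tits} is \eqref{eq:sum}. For $X=\cQ=\End(V_1)$
and $Y=\sym(V_2)$, with $\dim V_2\ge3$, one has $a*b=\frac12[a,b]$,
$D_{a,b}=\frac14\ad[a,b]$ and $d_{f,g}=\frac14\ad[f,g]$. So
$a\otimes f\mapsto\frac12a\otimes f$ is an isomorphism from the LY-algebra
$X_0\otimes Y_0$ onto that of Example~\ref{ex:skew}. Here $Y\cong H_n(k)$ if
$V_2$ is orthogonal of dimension $n$, and $Y\cong H_n(\cQ)$ if $V_2$ is
symplectic of dimension $2n$.

\subsection{Symplectic triple systems}

\begin{example}\label{ex:symplectic}
Let $\cJ$ be $k$, $H_3(k)$, $H_3(\cK)$, $H_3(\cQ)$ or $H_3(\cO)$, with its
cubic norm. The space $\cT_\cJ=k\oplus\cJ\oplus\cJ\oplus k$ is a symplectic
triple system in the sense of \cite{YA}. Its alternating form $(x,y)$ and its
product $\{xyz\}$ are written out in \cite[Theorem~2.21]{Eld06}. Let
$\Inder\cT_\cJ$ be the span of the maps $d_{x,y}=\{xy-\}$, and let
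$(V,\varphi)$ be a symplectic plane. With the natural actions and the bracket
\begin{equation}\label{eq:symplectic}
[u\otimes x,v\otimes y]=(x,y)\varphi_{u,v}+\varphi(u,v)d_{x,y},
\end{equation}
the space
\[
\g(\cT_\cJ)=\bigl(\fsp(V)\oplus\Inder\cT_\cJ\bigr)\oplus(V\otimes\cT_\cJ)
\]
is a simple Lie algebra of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$,
respectively, and $\Inder\cT_\cJ$ has type $A_1$, $C_3$, $A_5$, $D_6$ or $E_7$
\cite[Theorems 2.9 and 2.30]{Eld06}. As a module for the latter, $\cT_\cJ$ is
irreducible, of dimension $4$, $14$, $20$, $32$ or $56$.
\end{example}

\section{Classification}\label{se:classification}

Let $\m$ be an irreducible LY-algebra of non-simple type, $\g=\g(\m)$ and
$\h=D(\m,\m)$. By Theorem~\ref{th:structure}, $\g$ is simple, $\h$ is a maximal
subalgebra and a direct sum $\fa\oplus\fb$ of two nonzero semisimple ideals,
and it is enough to identify the pair $(\g,\h)$.

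In the other direction, each algebra listed in Theorems~\ref{th:classical}
and~\ref{th:exceptional} is a tensor product of two irreducible modules. By
Proposition~\ref{pr:envelope}, it is irreducible of non-simple type and has the
stated $\g$ and $\h$. So only the completeness of the lists needs proof.

\begin{theorem}\label{th:classical}
The irreducible LY-algebras of non-simple type with classical standard
enveloping Lie algebra are, up to isomorphism, the following.
\begin{enumerate}
\item[(i)] $\fsl(V_1)\otimes\fsl(V_2)$ from Example~\ref{ex:sl}, with
$2\le\dim V_1\le\dim V_2$ and $\dim V_2\ge3$. Here $\g=\fsl(V_1\otimes V_2)$
and $\h=\fsl(V_1)\oplus\fsl(V_2)$.
\item[(ii)] $V_1\otimes V_2$ from Example~\ref{ex:sum}, with symmetric forms
and $3\le\dim V_1\le\dim V_2$. Here $\g=\fso(V_1\oplus V_2)$ and
$\h=\fso(V_1)\oplus\fso(V_2)$.
\item[(iii)] $V_1\otimes V_2$ from Example~\ref{ex:sum}, with skew-symmetric
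forms and $2\le\dim V_1\le\dim V_2$. Here $\g=\fsp(V_1\oplus V_2)$ and
$\h=\fsp(V_1)\oplus\fsp(V_2)$.
\item[(iv)] $\fsp(V_1)\otimes\sym_0(V_2)$ from Example~\ref{ex:skew}, with
$\dim V_1=2$ and $V_2$ orthogonal of dimension $n\ge3$. Here $\g=\fsp_{2n}(k)$
and $\h=\fsp(V_1)\oplus\fso(V_2)$.
\item[(v)] $\fsp(V_1)\otimes\sym_0(V_2)$ from Example~\ref{ex:skew}, with
$\dim V_1=2$ and $V_2$ symplectic of dimension $2n\ge6$. Here $\g=\fso_{4n}(k)$
and $\h=\fsp(V_1)\oplus\fsp(V_2)$.
\end{enumerate}
The algebras \textup{(ii)} and \textup{(iii)} are those inside
$\cT(\cJ(V_1),\cJ(V_2))$, while \textup{(iv)} and \textup{(v)} are those inside
$\cT(\cQ,H_n(k))$ and $\cT(\cQ,H_n(\cQ))$.
\end{theorem}

\begin{proof}
The method is Dynkin's \cite{DynC}, as in \cite{Wolf,BEM}. Write $\g=\fsl(V)$,
$\fsp(V)$ or $\fso(V)$. The isomorphisms in low rank allow us to assume
$\dim V\ge7$ in the last case.

Suppose that $V$ has a proper irreducible $\h$-submodule $V_1$. By maximality,
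$\h$ is the stabilizer of $V_1$ in $\g$. A proper parabolic subalgebra is not
semisimple, so $V$ carries a form and $V_1$ is not totally isotropic. By
irreducibility $V_1$ is then nondegenerate, and
$\h=\anti(V_1)\oplus\anti(V_1^\perp)$. In the symplectic case this is (iii). In
the orthogonal case, a summand of $V$ of dimension $1$ would make $\h$ simple,
and one of dimension $2$ would give it a center. This leaves (ii).

Suppose now that $V$ is irreducible. Then $V=V_1\otimes V_2$, where $V_1$ and
$V_2$ are irreducible modules of dimension at least $2$ for $\fa$ and $\fb$. If
$\g=\fsl(V)$, maximality gives $\h=\fsl(V_1)\oplus\fsl(V_2)$, which is (i)
unless $\dim V=4$. If $V$ carries a form, the $V_i$ are self-dual, and by
Schur's Lemma the form is a product of symmetric or skew-symmetric invariant
forms on them. Maximality gives $\h=\anti(V_1)\oplus\anti(V_2)$. One of the
summands in \eqref{eq:twosummands} must vanish, so one factor, say $V_1$, is a
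symplectic plane. If $V_2$ is orthogonal, then $\dim V_2\ge3$ because $\h$ is
semisimple, and we obtain (iv). If $V_2$ is symplectic, we obtain (v) unless
$\dim V=8$.

The two remaining pairs, $(\fsl_4,\fsl_2\oplus\fsl_2)$ and
$(\fso_8,\fsp_2\oplus\fsp_4)$, belong to (ii). Indeed, for $n=3$ and $n=5$ a
half-spin representation maps $\fso_{3+n}$ isomorphically onto $\fsl_4$ and
$\fso_8$, respectively, and its restriction to $\fso_3\oplus\fso_n$ is the
tensor product of the two spin modules.
\end{proof}

From now on $\g$ is exceptional. Let $\fc$ be a Cartan subalgebra, with root
system $\Delta$, root spaces $\g_\delta$ and coroots $h_\delta$. Scale the
Killing form so that the long roots have square length $2$. (If there is only
one root length, all roots count as long.) Whenever a Cartan subalgebra of a
semisimple subalgebra is under discussion, $\fc$ is chosen to contain it. The
form is positive definite on the rational span of the coroots of that
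subalgebra, and distinct simple ideals are orthogonal. Lengths of weights refer
to this form. Recall that no weight of an irreducible module is longer than the
highest one.

The proof rests on one count in $\Delta$. Put $q=1,2,4,8$ for $\g$ of type
$F_4,E_6,E_7,E_8$, respectively. Given two roots $\gamma,\gamma'$, write
\[
\g(i,j)=\{x\in\g:[h_\gamma,x]=ix,\ [h_{\gamma'},x]=jx\}.
\]
The double grading in the next lemma is well known; compare \cite{LM}.

\begin{lemma}\label{le:count}
Let $\gamma,\gamma'$ be roots of equal length with
$\gamma\pm\gamma'\notin\Delta\cup\{0\}$; for instance, two orthogonal long
roots. Then $\gamma$ and $\gamma'$ are orthogonal and long, $\g$ is not of type
$G_2$, and
\[
\dim\g(1,0)=4q,\qquad \dim\g(1,1)=q+4 .
\]
\end{lemma}

\begin{proof}
The $\gamma$-string through $\gamma'$ has one element, so the roots are
orthogonal. In $G_2$ orthogonal roots have different lengths, and in $F_4$ the
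sum of two orthogonal short roots is a root. This proves the first assertions.

Let $\Delta'$ consist of the roots orthogonal to $\gamma'$, and $\Delta''$ of
those orthogonal to both $\gamma$ and $\gamma'$. In an irreducible root system,
the type of the subsystem orthogonal to a long root is found by deleting the
extra node and its neighbors from the extended Dynkin diagram. Doing this twice
gives the following types and numbers of roots.
\[
\begin{array}{c|cccc}
\Delta & F_4\ (48)&E_6\ (72)&E_7\ (126)&E_8\ (240)\\
\Delta' & C_3\ (18)&A_5\ (30)&D_6\ (60)&E_7\ (126)\\
\Delta'' & C_2\ (8)&A_3\ (12)&A_1+D_4\ (26)&D_6\ (60)
\end{array}
\]
The coroot of a long root $\delta$ takes only the values $0,\pm1$ on the roots
other than $\pm\delta$. So it takes the value $1$ on
$\frac12(|\Delta|-|\Delta'|)-1=6q+8$ roots, and likewise
$\dim\g(1,0)=\frac12(|\Delta'|-|\Delta''|)-1=4q$. The reflection in $\gamma'$
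shows that $\g(1,1)$ and $\g(1,-1)$ have the same dimension, which is therefore
$\frac12(6q+8-4q)=q+4$.
\end{proof}

\begin{lemma}\label{le:long}
Let $\fa$ be a simple subalgebra of $\g$ such that all weights of $\g/\fa$ are
shorter than the long roots of $\fa$. For each long root $\alpha$ of $\fa$
there is a long root $\tilde\alpha$ of $\g$ with
$\fa_{\pm\alpha}=\g_{\pm\tilde\alpha}$ and $h_\alpha=h_{\tilde\alpha}$. In
particular, $\alpha\mapsto\tilde\alpha$ preserves angles.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the extreme eigenvalues of $\ad h_\alpha$ on
$\g$ are $\pm2$, and their eigenspaces are the lines $\fa_{\pm\alpha}$. Order
$\Delta$ so that $h_\alpha$ is dominant, and let $\tilde\alpha$ be the highest
root. The extreme eigenvalues are attained on $\g_{\pm\tilde\alpha}$, so these
are the same two lines. They determine the coroot.
\end{proof}

Let us say that a simple subalgebra $\fa$ of $\g$ is of \emph{kind} $(X,d)$ if
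it has type $X$ and every nontrivial irreducible constituent of $\g/\fa$ has
dimension $d$.

\begin{proposition}\label{pr:key}
Let $\m$ be an irreducible LY-algebra of non-simple type with $\g=\g(\m)$
exceptional. Then some simple ideal of $\h=D(\m,\m)$ is of kind $(A_1,2)$,
$(G_2,7)$ or $(A_1,3)$, where in the last case $\g$ has type $E_7$.
\end{proposition}

\begin{proof}
Write $\g=\fa\oplus\fb\oplus(U\otimes W)$. By Theorem~\ref{th:structure}, $U$
and $W$ are faithful, irreducible and self-dual modules for $\fa$ and $\fb$.
Let $\lambda$ and $\mu$ be their highest weights, relative to a Cartan
subalgebra $\ft=\ft_\fa\oplus\ft_\fb\subseteq\fc$ of $\h$, and let $U^0$ and
$W^0$ be their zero weight spaces. Every nonzero weight of $\ft$ on $\g$ is a
root of $\fa$, a root of $\fb$, or the sum of a weight of $U$ and a weight of
$W$.

\smallskip
\emph{Step 1: the case where $2\lambda$ or $2\mu$ is a root of $\h$.}
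Say $2\lambda$ is a root. Then $\fa$ is simple, because $U$ is faithful. The
Cartan matrices show that a root is twice a weight only if it is a long root in
type $C_n$, $n\ge1$. So $U$ is the natural module of $\fa\cong\fsp_{2n}(k)$,
with weights $\pm\ve_i$. If $n\ge2$, Lemma~\ref{le:long} turns $2\ve_1,2\ve_2$
into orthogonal long roots of $\g$ for which $\g(1,1)=\fa_{\ve_1+\ve_2}$ is a
line. This contradicts Lemma~\ref{le:count}. Hence $n=1$, and $\fa$ is of kind
$(A_1,2)$.

In the rest of the proof we may assume that $2\lambda$ and $2\mu$ are not roots
of $\h$. They are then not weights of $\g$.

\smallskip
\emph{Step 2: two orthogonal long roots.}
By self-duality, $-\lambda$ and $-\mu$ are the lowest weights of $U$ and $W$.
So the four weights $\pm\lambda\pm\mu$ have multiplicity one in $\g$, and their
weight spaces are root spaces $\g_{\pm\gamma}$, $\g_{\pm\gamma'}$, where
\[
\gamma|_\ft=\lambda+\mu,\qquad\gamma'|_\ft=\lambda-\mu .
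\]
The longest element of the Weyl group of $\fb$ is induced by a product of
automorphisms $\exp(\ad x)$ of $\g$, with $x\in\fb$ nilpotent. This product
maps $\g_{\pm\gamma}$ to $\g_{\pm\gamma'}$, hence $h_\gamma$ to $h_{\gamma'}$,
so $\gamma$ and $\gamma'$ have equal length. Since $\gamma\pm\gamma'$ restrict
to $2\lambda$ and $2\mu$, they are not in $\Delta\cup\{0\}$. Thus
Lemma~\ref{le:count} applies to $\gamma,\gamma'$.

\smallskip
\emph{Step 3: both $U^0$ and $W^0$ are nonzero.}
Otherwise $\ft$ is its own centralizer in $\g$, so $\ft=\fc$. Then
$\lambda\pm\mu$ are orthogonal of square length $2$, whence
$|\lambda|=|\mu|=1$. Take a root $\xi+\eta$ occurring in $\g(1,0)$, with
$\xi\in\ft_\fa^*$ and $\eta\in\ft_\fb^*$. It satisfies
$(\xi,\lambda)=(\eta,\mu)=\frac12$. Both of its components are nonzero, so
$\xi$ is a weight of $U$. But then $\xi+\mu$ is a root of $\g$ that takes the
value $\frac32$ on $h_\gamma$, which is impossible.

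\smallskip
\emph{Step 4: $\lambda$ is shorter than some root of $\fa$, or $\mu$ is shorter
than some root of $\fb$.}
Suppose not. Then the two components of any weight of $\g$ have lengths at most
$|\lambda|$ and $|\mu|$. Let $\delta$ be one of the $q+4$ roots occurring in
$\g(1,1)$, and write $\delta|_\ft=\lambda+\xi+\eta$ with $\xi\in\ft_\fa^*$ and
$\eta\in\ft_\fb^*$. Reflections in $\gamma$ and $\gamma'$ give the four roots
$\delta$, $\delta-\gamma-\gamma'$, $\delta-\gamma'$ and $\delta-\gamma$, whose
restrictions are
\[
(\xi\pm\lambda)+\eta\qquad\text{and}\qquad\xi+(\eta\pm\mu).
\]
Hence $|\xi\pm\lambda|\le|\lambda|$ and $|\eta\pm\mu|\le|\mu|$ for both signs,
which forces $\xi=\eta=0$. So every such $\delta$ restricts to $\lambda$, and
$\delta-\gamma'$ restricts to $\mu$. The multiplicities of $\lambda$ and $\mu$
in $\g$ are at most $1+\dim W^0$ and $1+\dim U^0$. Therefore $U^0$ and $W^0$
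have dimension at least $q+3$.

Now $\dim U\ge3\dim U^0$. Indeed, $U^0$ contains no highest weight vector, so
the simple root vectors of $\fa$ together map it injectively into the sum of
the weight spaces of the simple roots; and the same holds for their negatives.
The same inequality is valid for $W$. Thus
\[
\dim\m\ge9(q+3)^2=144,\ 225,\ 441,\ 1089,
\]
whereas $\dim\g=52,\ 78,\ 133,\ 248$, respectively. This is a contradiction.

\smallskip
\emph{Step 5: conclusion.}
Say $\lambda$ is shorter than a root of $\fa$. Keep in $\fa$ only the simple
ideal to which this root belongs, and move the other simple ideals to $\fb$.
The new $\lambda$ is a component of the old one. So it is shorter than the long
roots of $\fa$, and by Step~3 it lies in the root lattice.

A nonzero vector with these two properties is a short root. To see this, scale
the root lattice so that the shortest roots have square length $2$. It becomes
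an even lattice whose vectors of square length $2$ are just those roots. The
long roots have square length $2$, $4$ or $6$, the last only for $G_2$, whose
lattice has no vector of square length $4$.

Hence $\fa$ has type $B_n$, $C_n$, $F_4$ or $G_2$, and the nonzero weights of
$U$ are the short roots, each with multiplicity one. Put $w=\dim W$. The
nonzero weights of $\ft_\fa$ on $\g$ are then the long roots of $\fa$, with
multiplicity $1$, and the short roots, with multiplicity $w+1$. If $\fa$ has
type $G_2$, it is of kind $(G_2,7)$. In the other cases Lemma~\ref{le:long}
allows us to apply Lemma~\ref{le:count} to two orthogonal long roots of $\fa$.
\begin{itemize}
\item \emph{Type $B_n$, $n\ge2$}, with the roots $\ve_1\pm\ve_2$. The two
coroots take values of equal parity on every root of $\fa$. So $\g(1,0)=0$,
which is impossible.
\item \emph{Type $C_n$, $n\ge3$}, with the roots $2\ve_1,2\ve_2$. The only
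weight in $\g(1,1)$ is $\ve_1+\ve_2$, and those in $\g(1,0)$ are
$\ve_1\pm\ve_j$, $j\ge3$. So $w+1=q+4$ and $2(n-2)(q+4)=4q$. This forces $n=3$,
$q=4$ and $w=7$, and then $\dim\fb=133-21-14\cdot7=14$.
\item \emph{Type $F_4$}, with the roots $\ve_1\pm\ve_2$. The weights in
$\g(1,0)$ are the four short roots $\frac12(\ve_1+\ve_2\pm\ve_3\pm\ve_4)$, so
$w+1=q$. As $w\ge2$, either $\g$ has type $E_7$, $w=3$ and
$\dim\fb=133-52-26\cdot3=3$, or $\g$ has type $E_8$, $w=7$ and
$\dim\fb=248-52-26\cdot7=14$.
\end{itemize}
In the last two items $\fb$ has a faithful irreducible module of prime
dimension, so it is simple. By its dimension it is of kind $(G_2,7)$, or of
kind $(A_1,3)$ inside $E_7$.
\end{proof}

\begin{lemma}\label{le:unique}
Any two subalgebras of $\g$ of kind $(A_1,2)$ are conjugate under $\Aut\g$. The
same holds for the kind $(G_2,7)$ and, if $\g$ has type $E_7$, for the kind
$(A_1,3)$.
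\end{lemma}

\begin{proof}
After conjugation, we may assume that $\fc$ contains a Cartan subalgebra of
each of the two subalgebras. Fix simple roots $\alpha_i$ of $\g$, with highest
root $\theta$. By Lemma~\ref{le:long}, a subalgebra of kind $(A_1,2)$ is the
$\fsl_2$ of a long root, and all long roots are conjugate.

For the other two kinds we use the open orbit argument of Malcev and Kostant
(see \cite{Kos}), in the following form. Let $\g^\nu$ denote the weight spaces
of a subspace $\ft_0\subseteq\fc$.
\begin{itemize}
\item[$(*)$] Two $\fsl_2$-triples $(e,h,f)$ and $(e',h,f')$, with $h\in\ft_0$,
$e,e'\in\g^\nu$ and $f,f'\in\g^{-\nu}$, are conjugate under the pointwise
stabilizer $Z$ of $\ft_0$ in $\Aut\g$.
\end{itemize}
Indeed, $\bigoplus_{n\in\mathbb Z}\g^{n\nu}$ is a module for either triple, and
$h$ acts on its $n$-th summand as $2n$. Hence $[\g^0,e]=\g^\nu=[\g^0,e']$. The
Lie algebra of $Z$ is $\ad\g^0$, so the orbits $Ze$ and $Ze'$ are Zariski open
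in $\g^\nu$, and they meet. Once $e=e'$, also $f=f'$, because $\ad e$ is
injective on $\g^{-\nu}$.

Let $(e,h,f)$ span a subalgebra of kind $(A_1,3)$ in $E_7$, and make $h$
dominant. The eigenvalues of $\ad h$ are $0,\pm2$, so $\alpha_i(h)\in\{0,2\}$
and $\theta(h)=2$. Thus exactly one simple root is nonzero on $h$, and its
coefficient in $\theta$ is $1$. In $E_7$ only one simple root has coefficient
$1$. So $h$ is determined, and $(*)$ applies with $\ft_0=kh$.

Let $\fa$ be of kind $(G_2,7)$. By Lemma~\ref{le:long}, two long roots of $\fa$
at an angle of $60^\circ$ give long roots of $\g$, which we may take to be
$\theta$ and a root $\beta$ with $(\beta,\theta)=1$. Just one simple root, say
$\alpha_1$, is not orthogonal to $\theta$, and its coefficient in $\beta$ must
be $1$. The other simple reflections fix $\theta$. As in \cite[Lemma~1]{ABS},
use them to make the height of $\beta$ minimal. Then $(\beta,\alpha_i)\le0$ for
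$i\ne1$, so $2=(\beta,\beta)\le(\beta,\alpha_1)$, and hence $\beta=\alpha_1$.

Two subalgebras $\fa,\fa'$ of this kind may therefore be assumed to share the
Cartan subalgebra $\ft_0=kh_\theta+kh_{\alpha_1}$ and the subalgebra
$\fs\cong\fsl_3(k)$ generated by their long root spaces. The restriction $\nu$
of $\frac13(\theta+\alpha_1)$ to $\ft_0$ is a short root of both, with coroot
$h_\theta+h_{\alpha_1}$. By $(*)$, an element of $Z$ maps $\fa_{\pm\nu}$ to
$\fa'_{\pm\nu}$. It preserves $\fs$, since the roots of $\fs$ have multiplicity
one in $\g$. As $\fs$ and $\fa_{\pm\nu}$ generate $\fa$, it maps $\fa$ onto
$\fa'$.
\end{proof}

\begin{theorem}\label{th:exceptional}
The irreducible LY-algebras of non-simple type with exceptional standard
enveloping Lie algebra are, up to isomorphism, the following.
\begin{enumerate}
\item[(i)] The Lie triple systems $V\otimes\cT_\cJ$ of
Example~\ref{ex:symplectic}, for $\cJ=k$, $H_3(k)$, $H_3(\cK)$, $H_3(\cQ)$,
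$H_3(\cO)$. The respective pairs $(\g,\h)$ are $(G_2,A_1\oplus A_1)$,
$(F_4,A_1\oplus C_3)$, $(E_6,A_1\oplus A_5)$, $(E_7,A_1\oplus D_6)$,
$(E_8,A_1\oplus E_7)$.
\item[(ii)] The algebras $\cO_0\otimes\cJ_0$ inside $\cT(\cO,\cJ)$, for
$\cJ=H_3(k)$, $H_3(\cK)$, $H_3(\cQ)$, $H_3(\cO)$. The respective pairs are
$(F_4,G_2\oplus A_1)$, $(E_6,G_2\oplus A_2)$, $(E_7,G_2\oplus C_3)$,
$(E_8,G_2\oplus F_4)$.
\item[(iii)] The algebra $\cQ_0\otimes H_3(\cO)_0$ inside $\cT(\cQ,H_3(\cO))$,
with pair $(E_7,A_1\oplus F_4)$.
\end{enumerate}
The products are given by \eqref{eq:products}, with the bracket
\eqref{eq:symplectic} in \textup{(i)} and the bracket \eqref{eq:Tits} in
\textup{(ii)} and \textup{(iii)}.
\end{theorem}

\begin{proof}
Let $\fa$ be the simple ideal of $\h$ given by Proposition~\ref{pr:key}.
According as its kind is $(A_1,2)$, $(G_2,7)$ or $(A_1,3)$, take the model
$\g'=\h'\oplus\m'$ in (i), (ii) or (iii) with $\g'\cong\g$. There is one,
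because in the second case $\g$ contains $\fa$ properly and so is not of type
$G_2$. The ideal $\fa'=\fsp(V)$, $\Der\cO$ or $\Der\cQ$ of $\h'$ is of the same
kind as $\fa$. By Lemma~\ref{le:unique}, some isomorphism $\g'\to\g$ maps
$\fa'$ onto $\fa$. Now $\h$ is the sum of $\fa$ and its centralizer in $\g$,
and likewise for $\h'$. So the isomorphism maps $\h'$ onto $\h$ and, by
Theorem~\ref{th:structure}, $\m'$ onto $\m$. It therefore preserves the
products \eqref{eq:products}.
\end{proof}

\section*{Concluding remarks}

Theorems~\ref{th:structure}, \ref{th:adjoint}, \ref{th:classical}
and~\ref{th:exceptional} contain Theorems 2.1, 2.4, 4.1 and 4.4 of \cite{BEM}.
As in that paper, the generic type is left aside. The roots $\gamma,\gamma'$
came from changing the sign of one component of the highest weight of $\m$, and
this requires two ideals in $\h$.

Step~5 of Proposition~\ref{pr:key} shows that $\g$ is graded by the root system
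of $\fa$, in the sense of \cite{BZ}. This accounts for the appearance of the
generalized Tits construction, which was introduced there to describe such
gradings. The gradings by root systems of the exceptional Lie algebras are
known (see \cite{Eld15}), and the conjugacy statements of Lemma~\ref{le:unique}
go back to \cite{DynS}. Neither source was needed above, since the few relevant
cases follow from Lemma~\ref{le:count} and the open orbit argument.

\end{document}
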